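\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\pff}{\noindent{\sc Proof.}\ }
\newcommand{\QED}{\hfill$\square$\vskip 10pt}
\newcommand{\law}{\stackrel{\mathcal L}{=}}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\begin{document}

\begin{center}
{\LARGE\bf The limit law of the branching process\\[3pt]
of $m$-ary search trees: a short proof}\footnote{
{\it Mathematics Subject Classification.} Primary: 60J80. Secondary: 60C05, 60E10.

{\it Key words and phrases.} Search trees. Smoothing equation. Comparison principle.
Fourier decay. Density. Support. Exponential moments.}

\bigskip
{\it Claude. Autonomous unpublished manuscript}
\end{center}

\noindent{\bf Abstract.}
For $m\geq 27$, the fluctuations of the continuous-time $m$-ary search tree are described by
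a complex martingale limit. Chauvin, Liu and Pouyanne proved that this limit has full support,
a polynomially decreasing Fourier transform and a density. We obtain their theorem from two
elementary observations. The support is closed under addition and contains a spiral winding
into the origin, so it is the whole plane. After a change of variable, the modulus of the
Fourier transform lies below the Laplace transform of an exponential law, which gives the
optimal decay rate in one step. We also give direct proofs of their results on exponential
moments and on the Laplace series.

\tableofcontents

\section{Introduction}

Let $(X(t),t\geq 0)$ be the multitype branching process obtained by growing a random $m$-ary
search tree in continuous time. Its particles are the unsaturated nodes of the tree, and the
color of a particle is its number of free places. The fluctuations of the composition of the
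tree are Gaussian up to $m=26$. From $m=27$ on, they are governed by a nonreal eigenvalue
$\lambda_2$ with $\Re(\lambda_2)>1/2$ and by the limit of the associated martingale: see
Mahmoud~\cite{Mah}, Chern and Hwang~\cite{CH}, Chauvin and Pouyanne~\cite{CP} and
Janson~\cite{Jan}.

Denote this limit by $W_1$ when the process starts from a single particle of color~$1$.
It solves, for $\lambda=\lambda_2$, the equation
\begin{equation}\label{fixed}
Z\law U^{\lambda}\big(Z^{(1)}+\dots+Z^{(m)}\big).
\end{equation}
Here $U$ has density $(m-1)(1-u)^{m-2}$ on $[0,1]$, each $Z^{(k)}$ has the law of $Z$, and the
$m+1$ variables on the right are independent. We write $\langle t,z\rangle=\Re(\overline tz)$
for the scalar product of the plane.

Our purpose is to give a short proof of the following theorem of Chauvin, Liu and
Pouyanne~\cite{CLP}.\footnote{All references to the contents of~\cite{CLP} are to the arXiv
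version of December 2011, in which $U$ is written $e^{-T}$.} They obtain the decay
$O(|t|^{-a})$ for each $a<1/\Re(\lambda_2)$. The argument below also reaches the endpoint.

\begin{Th}\label{main1}
Let $m\geq 27$. The law of $W_1$ has support $\C$ and has a square-integrable density.
Furthermore $1/\Re(\lambda_2)>1$ and, as $|t|\to\infty$,
$$
\E e^{i\langle t,W_1\rangle}=O\big(|t|^{-1/\Re(\lambda_2)}\big).
$$
\end{Th}

Theorem~\ref{main1} is a special case of Theorem~\ref{density}, which covers every nonzero
solution of Eq.~(\ref{fixed}) for every nonreal $\lambda$ with positive real part.

In~\cite{CLP}, the support is found by a Diophantine argument that rests on the
Gelfond--Schneider theorem. The Fourier transform $\varphi$ is then treated by the method of
Liu~\cite{Liu}, in three stages: the upper limit of $|\varphi|$ at infinity is $0$ or~$1$; the
value~$1$ is excluded by iterating the equation; a Gronwall-type lemma turns convergence to
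zero into a rate. For the discrete-time limit, the same authors~\cite{CLP2} replace
transcendence by a Jacobian computation and a lemma on multiplicative monoids, and keep Liu's
method. That method also underlies the results of Mailler~\cite{Mai} on P\'olya urns and of
Leckey~\cite{Lec} on systems of fixed point equations. Damek and Mentemeier~\cite{DM} have a
shorter second stage, and apply the third one to derivatives of~$\varphi$.

The last three papers treat much more general equations than ours. By using the particular
form of Eq.~(\ref{fixed}), we need neither arithmetic nor local inversion for the support,
which turns out to be an \emph{additive} semigroup (Lemma~\ref{support}). The three stages
of Liu's method are replaced by a single comparison with the function $1/(1+\varepsilon x)$
(Lemma~\ref{comparison}). Each of these two lemmas takes a few lines, and Plancherel's theorem
does the rest.

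\medskip
The other theorem stated in the introduction of~\cite{CLP} also has a direct proof.

\begin{Th}\label{main2}
Let $m\geq 27$. Then $\E e^{\delta|W_1|}<\infty$ for some $\delta>0$, so that
$L_1(z)=\E e^{zW_1}$ is holomorphic for $|z|<\delta$. If $\rho^{m-1}=(m-1)!$, then every branch
of $y(z)=-\frac\rho zL_1(z^{-\lambda_2})$ satisfies $y^{(m-1)}=y^m$.
\end{Th}

It follows from Theorems~\ref{expmoments} and~\ref{ode}. The proof in~\cite{CLP} identifies
$W_1$ with the limit of a Mandelbrot cascade by a contraction argument, and runs an induction
of R\"osler's type~\cite{Ros} along the cascade. We work on the solution itself, with a
truncation, so that no uniqueness result is needed.

\medskip
Section~\ref{model} recalls the construction of $W_1$ and derives Eq.~(\ref{fixed}).
Theorem~\ref{main1} is proved in Section~\ref{secDensity} and Theorem~\ref{main2} in
Section~\ref{secLaplace}.

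\section{The branching process and its distributional equation}\label{model}

This section is classical (see Athreya and Ney~\cite{AN}, Janson~\cite{Jan} and~\cite{CLP}).
We include it to make the paper self-contained.

\subsection{The martingale limit}

There are $m-1$ colors. A particle of color $k$ dies at rate $k$. It is replaced by one particle
of color $k+1$ if $k<m-1$, and by $m$ particles of color $1$ if $k=m-1$. The vector $X(t)$
counts the particles of each color at time $t$, and $X(0)=(1,0,\dots,0)$. If $w_k$ is the
increment caused by a death of color $k$, the generator is
$$
Gh(x)=\sum_{k=1}^{m-1}kx_k\,[h(x+w_k)-h(x)].
$$
The number of free places $N(x)=\sum_k kx_k$ is the total jump rate, and each jump increases it
by one. Thus $N(X(t))$ is a Yule process. It has mean $e^t$ and finite moments of all orders,
so Dynkin's formula applies to polynomial functions of $X(t)$.

Among the roots of
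\begin{equation}\label{char}
(\lambda+1)(\lambda+2)\cdots(\lambda+m-1)=m!
\end{equation}
in the open upper half-plane, $\lambda_2$ is the one with the largest real part. The assumption
$m\geq27$ enters only through the known inequality $\sigma_2:=\Re(\lambda_2)>1/2$
(see~\cite{Mah,CH,CP}).

Put $c_1=1$ and $c_{k+1}=(1+\lambda_2/k)c_k$, so that~(\ref{char}) reads $c_m=mc_1$. The linear
form $u_2(x)=\sum_{k<m}c_kx_k$ then satisfies $ku_2(w_k)=k(c_{k+1}-c_k)=\lambda_2c_k$, that is,
$Gu_2=\lambda_2u_2$. Hence
$$
M(t)=e^{-\lambda_2t}u_2(X(t))
$$
is a martingale with mean $1$. Moreover, for a constant $C$,
$$
G|u_2|^2(x)=2\sigma_2|u_2(x)|^2+\sum_kkx_k|u_2(w_k)|^2\leq2\sigma_2|u_2(x)|^2+CN(x),
$$
whence $\frac{d}{dt}\E|M(t)|^2\leq Ce^{(1-2\sigma_2)t}$. So $M$ is bounded in $L^2$. By
definition $W_1$ is its limit, and
\begin{equation}\label{moments}
\E W_1=1,\qquad \E|W_1|^2<\infty .
\end{equation}

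\subsection{The fixed point equation}

The ancestor runs through the $m-1$ colors and, at a time $T$, gives way to $m$ particles of
color $1$. For $t\geq T$ we have $M(t)=e^{-\lambda_2T}\sum_{k=1}^mM^{(k)}(t-T)$, where the
$M^{(k)}$ are copies of $M$, independent of each other and of $T$. Letting $t\to\infty$ gives
Eq.~(\ref{fixed}) for $W_1$, with $\lambda=\lambda_2$ and $U=e^{-T}$.

The time $T$ is a sum of independent exponential variables of rates $1,\dots,m-1$, so it is
distributed as the maximum of $m-1$ independent standard exponential variables. Therefore $U$ is
distributed as the minimum of $m-1$ independent uniform variables and has the announced
density. In particular $\E U=1/m$, so that
\begin{equation}\label{mono}
s\mapsto m\E U^s\ \text{ is strictly decreasing on $[0,\infty[$ and equals $1$ at $s=1$.}
\end{equation}

\section{Density and support}\label{secDensity}

From here on $m\geq2$ is arbitrary, $\lambda=\sigma+i\tau$ is a complex number with $\sigma>0$,
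and $Z$ is a solution of Eq.~(\ref{fixed}) with Fourier transform
$\varphi(t)=\E e^{i\langle t,Z\rangle}$.

\begin{Th}\label{density}
Suppose that $\tau\neq0$ and that $Z$ is not almost surely zero. Then:
\begin{enumerate}
\item[(i)] the law of $Z$ has support $\C$;
\item[(ii)] there is $\varepsilon>0$ such that
$|\varphi(t)|\leq\dfrac1{1+\varepsilon|t|^{1/\sigma}}$ whenever $|t|\geq1$;
\item[(iii)] the law of $Z$ has a density on $\C$, which is square-integrable if $\sigma<1$.
\end{enumerate}
\end{Th}

\begin{Rem}\label{hyp}\rm
Theorem~17 of~\cite{CLP} assumes instead that $\lambda\neq1$ and that $Z$ has a finite nonzero
mean. These assumptions imply ours, and they imply $\sigma<1$. Indeed, taking expectations in
Eq.~(\ref{fixed}) gives $m\E U^\lambda=1$, so $\lambda$ is not real, by~(\ref{mono}). The
argument of $U^\lambda$ is then not almost surely constant, so
$1=|m\E U^\lambda|<m\E U^\sigma$ and $\sigma<1$. In view of~(\ref{moments}) this applies to
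$W_1$, and \emph{Theorem~\ref{main1} follows from Theorem~\ref{density}}.

Theorem~\ref{density} also contains Remark~26 of~\cite{CLP}, without the condition
$\pi\sigma/(\tau\log m)\notin\mathbb Q$ required there.
\end{Rem}

The proof rests on two lemmas, one on subsets of the plane and one on real functions. We set
$0^\lambda=0$, which makes $u\mapsto u^\lambda$ continuous on $[0,1]$.

\begin{Lem}\label{support}
Suppose that $\tau\neq0$. Let $S\subseteq\C$ be a closed set containing a point $z\neq0$, and
such that
\begin{equation}\label{stable}
u^\lambda(z_1+\dots+z_m)\in S\qquad\text{for all }u\in[0,1]\text{ and }z_1,\dots,z_m\in S.
\end{equation}
Then $S=\C$.
\end{Lem}

\pff
Taking $u=0$ shows that $0\in S$. We may therefore let some of the $z_k$ be zero
in~(\ref{stable}). It follows that $S+S\subseteq S$ and that $S$ contains the spiral
$\{u^\lambda z:0<u\leq1\}$.

Let $w\neq0$. As $u\to0$, the point $u^\lambda z$ tends to the origin while turning around it
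infinitely often. So $r_nw\in S$ for some sequence of positive numbers $r_n\to0$. The integer
multiples $\lceil1/r_n\rceil r_nw$ belong to $S$ and converge to $w$. Hence $w\in S$.
\QED

The second lemma uses the identity
\begin{equation}\label{exact}
\E(1+aU)^{-m}=\int_0^1\frac{(m-1)(1-u)^{m-2}}{(1+au)^m}\,du=\frac1{1+a},\qquad a\geq0,
\end{equation}
which results from the substitution $v=(1-u)/(1+au)$.

\begin{Lem}\label{comparison}
Let $f:[0,\infty[\,\to[0,1]$ be continuous, with $f(1)<1$ and
\begin{equation}\label{sub}
f(x)\leq\E\big[f(xU)^m\big]\qquad\text{for all }x\geq1.
\end{equation}
Then there is $\varepsilon>0$ such that $f(x)<1/(1+\varepsilon x)$ for all $x\geq1$.
\end{Lem}

\pff
Put
$$
\varepsilon=\frac1m\int_0^1\big(1-f(y)^m\big)(1-y)^{m-2}\,dy>0,
\qquad g(x)=\frac1{1+\varepsilon x}.
$$
By~(\ref{exact}), $g$ satisfies~(\ref{sub}) with equality. If the conclusion fails, there is by
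continuity a smallest $x\geq1$ with $f(x)\geq g(x)$, and for this $x$,
\begin{equation}\label{contact}
0\leq f(x)-g(x)\leq\frac{m-1}x\int_0^x\big(f(y)^m-g(y)^m\big)\Big(1-\frac yx\Big)^{m-2}dy.
\end{equation}
The integral over $[1,x]$ is at most $0$, by the choice of $x$. On $[0,1]$, write
$f^m-g^m=(1-g^m)-(1-f^m)$ and use $0\leq1-g(y)^m\leq m\varepsilon y$ together with
$1-y\leq1-y/x\leq1$. The integral over $[0,1]$ is then at most
$$
\int_0^1m\varepsilon y\,dy-\int_0^1\big(1-f(y)^m\big)(1-y)^{m-2}\,dy
=\frac{m\varepsilon}2-m\varepsilon<0.
$$
This contradicts~(\ref{contact}).
\QED

\noindent{\sc Proof of Theorem~\ref{density}.}
(i) Let $S$ be the support of $Z$. The vector $(U,Z^{(1)},\dots,Z^{(m)})$ has support
$[0,1]\times S^m$, and a continuous map sends the support of a law into the support of its
image. So Eq.~(\ref{fixed}) gives~(\ref{stable}), and Lemma~\ref{support} applies.

\smallskip
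(ii) The function $f(x)=\max_{|t|=x^\sigma}|\varphi(t)|$ takes its values in $[0,1]$, and it is
continuous because $\varphi$ is uniformly continuous. Conditioning on $U$ in Eq.~(\ref{fixed})
gives $\varphi(t)=\E[\varphi(U^{\overline\lambda}t)^m]$. When $|t|=x^\sigma$ we have
$|U^{\overline\lambda}t|=(xU)^\sigma$, so $f$ satisfies~(\ref{sub}). If $|\varphi(t)|=1$ for some
$t\neq0$, then $e^{i\langle t,Z\rangle}$ is almost surely constant, so
$z\mapsto e^{i\langle t,z\rangle}$ is constant on $S=\C$, which is absurd. Thus $f(1)<1$, and
Lemma~\ref{comparison} gives~(ii).

\smallskip
(iii) By Plancherel's theorem, a law whose Fourier transform is square-integrable has a
square-integrable density. If $\sigma<1$, then $\varphi\in L^2(\C)$ by~(ii) and we are done.

The case $\sigma\geq1$ is not needed for Theorem~\ref{main1}; we treat it as
in~\cite[Remark~26]{CLP}. Choose $n$ with $m^n>\sigma$. Iterating Eq.~(\ref{fixed}) $n$ times
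gives $Z\law\sum_{j=1}^{m^n}Y_jZ^{(j)}$, where the weights $Y_j$ are almost surely nonzero and
independent of the i.i.d.\ copies $Z^{(j)}$. Given the weights, this sum has Fourier transform
$\prod_j\varphi(\overline{Y_j}t)=O(|t|^{-m^n/\sigma})$, which is square-integrable. The law of
$Z$ is thus a mixture of absolutely continuous laws, hence absolutely continuous.
\QED

\begin{Rem}\rm
Several ingredients of this proof are borrowed. Reading stability properties of the support
off the equation goes back at least to Biggins and Grey~\cite{BG}, and~\cite{CLP}
uses~(\ref{stable}) with $z_1=\dots=z_m$. Allowing zeros among the $z_k$ is what removes the
arithmetic. The radial maximum of $|\varphi|$, the inequality~(\ref{sub}), the passage from the
support to $|\varphi|<1$ and the use of Plancherel's theorem come from~\cite{CLP}.
Identity~(\ref{exact}) says that the exponential law solves Eq.~(\ref{fixed}) for $\lambda=1$,
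as noted in~\cite[Remark~18]{CLP}.

Looking at a first point of contact is the usual way to prove comparison theorems for Volterra
inequalities (see Walter~\cite{Wal}). In~\cite{Liu,CLP,DM}, a first contact with a constant
level serves to show that $\limsup|\varphi|<1$. Here the barrier is an exact solution, and it
gives the rate at once.
\end{Rem}

\begin{Rem}\rm
When $\sigma>1/2$, and in particular for $W_1$, the rate in~(ii) cannot be improved. For
$0<r\leq1$, restrict Eq.~(\ref{fixed}) to the event $\{U\leq r^{1/\sigma}\}$, whose probability
is at least $r^{1/\sigma}$. With $c=\E\exp(-|Z^{(1)}+\dots+Z^{(m)}|^2/2)>0$, we get
$$
c\,r^{1/\sigma}\leq\E e^{-|Z|^2/(2r^2)}=\frac1{2\pi}\int_{\C}\varphi(t/r)\,e^{-|t|^2/2}\,dt.
$$
Since $|t|^{-1/\sigma}$ is locally integrable in the plane, the estimate
$\varphi(t)=o(|t|^{-1/\sigma})$ would make the right-hand side $o(r^{1/\sigma})$ as $r\to0$, by
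dominated convergence. This is impossible.
\end{Rem}

\section{Exponential moments and Laplace series}\label{secLaplace}

We now show that, when $\sigma>1/2$, a solution with a second moment has an exponential moment.
We then derive the differential equation for its Laplace series. By~(\ref{moments}), the two
theorems of this section apply to $W_1$ and give Theorem~\ref{main2}.

\begin{Th}\label{expmoments}
Suppose that $\sigma>1/2$ and $\E|Z|^2<\infty$. Then there are $\delta,C>0$ such that
$$
\E e^{\delta|Z|}\leq2
\qquad\text{and}\qquad
\E e^{\langle t,Z\rangle}\leq e^{\langle t,\E Z\rangle+C|t|^2}\quad\text{for }|t|\leq\delta.
$$
\end{Th}

\pff
Let $\mu=\E|Z|$ and $\kappa=m\E U^{2\sigma}$. By~(\ref{mono}), $\kappa<1$. Fix $n\geq1$ and
consider the finite, continuous functions of $s\geq0$
$$
a_j(s)=\E\big[|Z|^je^{s\min(|Z|,n)}\big],\qquad j=0,1,2.
$$
Write $R_k=|Z^{(k)}|$. Since $U\leq1$ and $x\mapsto\min(x,n)$ is nondecreasing and subadditive,
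Eq.~(\ref{fixed}) gives
\begin{align*}
a_2&\leq\E U^{2\sigma}\;\E\Big[(R_1+\dots+R_m)^2\prod_{k=1}^me^{s\min(R_k,n)}\Big]\\
&=\kappa\big(a_2a_0^{m-1}+(m-1)a_1^2a_0^{m-2}\big).
\end{align*}
Besides, $e^v\leq1+ve^v$ gives $a_1\leq\mu+sa_2$ and $a_0\leq1+sa_1$. Substituting these bounds,
we obtain
\begin{equation}\label{poly}
a_2(s)\leq P\big(s,a_2(s)\big),
\end{equation}
where $P$ is a polynomial that does not depend on $n$, and $P(0,b)=\kappa(b+(m-1)\mu^2)$.

As $\kappa<1$, we can choose $B>\E|Z|^2$ with $P(0,B)<B$, and then $\delta>0$ with $P(s,B)<B$
for all $s\in[0,\delta]$. Neither choice depends on $n$. By~(\ref{poly}), the function $a_2$
does not take the value $B$ on $[0,\delta]$. Since $a_2(0)<B$, continuity gives
$a_2(\delta)<B$. Letting $n\to\infty$, we get $\E[|Z|^2e^{\delta|Z|}]\leq B$.

Finally, the inequality $e^v\leq1+v+\frac12v^2e^{|v|}$ shows that, for $|t|\leq\delta$,
$$
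\E e^{|tZ|}\leq1+\mu|t|+\tfrac B2|t|^2,
\qquad
\E e^{\langle t,Z\rangle}\leq1+\langle t,\E Z\rangle+\tfrac B2|t|^2 .
$$
Take $C=B/2$ and decrease $\delta$ if necessary.
\QED

Under these assumptions $L(z)=\E e^{zZ}$ is holomorphic and bounded for $|z|<\delta$. Let
$\Omega$ be the open subset of the Riemann surface of the logarithm on which
$|z^{-\lambda}|<\delta$. It meets every ray from the origin in a half-line going to infinity.

\begin{Th}\label{ode}
Keep the assumptions of Theorem~\ref{expmoments} and let $\rho^{m-1}=(m-1)!$. Then the function
$y(z)=-\frac\rho zL(z^{-\lambda})$ satisfies $y^{(m-1)}=y^m$ on $\Omega$.
\end{Th}

\pff
Since $|U^\lambda|\leq1$, Eq.~(\ref{fixed}) gives $L(\zeta)=\E[L(U^\lambda\zeta)^m]$ for
$|\zeta|<\delta$. Put $H(z)=L(z^{-\lambda})/z$. Taking $\zeta=z^{-\lambda}$ and substituting
$w=z/u$ in the integral against the density of $U$, we find
$$
H(z)=(m-1)\int_z^\infty(w-z)^{m-2}H(w)^m\,dw,
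$$
where the integral runs along the ray through $z$. On this ray $H(w)^m=O(|w|^{-m})$.
Differentiating $m-1$ times along the ray gives $H^{(m-1)}=(-1)^{m-1}(m-1)!\,H^m$, and these
derivatives are the complex ones because $H$ is holomorphic. For $y=-\rho H$ this reads
$y^{(m-1)}=(-\rho)^mH^m=y^m$.
\QED

\begin{Rem}\rm
In~\cite{CLP} the constant is defined by $\rho^{m-1}=(-1)^m(m-1)!$. This agrees with ours for
even $m$. For odd $m$, the equation for $H$ shows that the sign must be the one in
Theorem~\ref{ode}.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AN}
K.~B. Athreya and P.~E. Ney.
\emph{Branching Processes}. Springer, 1972.

\bibitem{BG}
J.~D. Biggins and D.~R. Grey.
Continuity of limit random variables in the branching random walk.
\emph{J. Appl. Probab.} 16 (1979), 740--749.

\bibitem{CLP}
B.~Chauvin, Q.~Liu and N.~Pouyanne.
Limit distributions for multitype branching processes of $m$-ary search trees.
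\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 50 (2014), 628--654. arXiv:1112.0256.

\bibitem{CLP2}
B.~Chauvin, Q.~Liu and N.~Pouyanne.
Support and density of the limit $m$-ary search trees distribution.
\emph{DMTCS Proceedings} AQ (2012), 191--200. arXiv:1201.4098.

\bibitem{CP}
B.~Chauvin and N.~Pouyanne.
$m$-ary search trees when $m\geq27$: a strong asymptotics for the space requirements.
\emph{Random Structures Algorithms} 24 (2004), 133--154.

\bibitem{CH}
H.-H. Chern and H.-K. Hwang.
Phase changes in random $m$-ary search trees and generalized quicksort.
\emph{Random Structures Algorithms} 19 (2001), 316--358.

\bibitem{DM}
E.~Damek and S.~Mentemeier.
Absolute continuity of complex martingales and of solutions to complex smoothing equations.
\emph{Electron. Commun. Probab.} 23 (2018). arXiv:1804.02209.

\bibitem{Jan}
S.~Janson.
Functional limit theorems for multitype branching processes and generalized P\'olya urns.
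\emph{Stochastic Process. Appl.} 110 (2004), 177--245.

\bibitem{Lec}
K.~Leckey.
On densities for solutions to stochastic fixed point equations.
arXiv:1604.05787.

\bibitem{Liu}
Q.~Liu.
Asymptotic properties and absolute continuity of laws stable by random weighted mean.
\emph{Stochastic Process. Appl.} 95 (2001), 83--107.

\bibitem{Mah}
H.~M. Mahmoud.
\emph{Evolution of Random Search Trees}. Wiley, 1992.

\bibitem{Mai}
C.~Mailler.
Balanced multicolour P\'olya urns via smoothing systems analysis.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 15 (2018), 375--408.

\bibitem{Ros}
U.~R\"osler.
A fixed point theorem for distributions.
\emph{Stochastic Process. Appl.} 42 (1992), 195--214.

\bibitem{Wal}
W.~Walter.
\emph{Differential and Integral Inequalities}. Springer, 1970.

\end{thebibliography}

\end{document}
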